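\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\HT}{Harada \textcircled{r} Terao}

\title{A Short Proof of the Optimal Bounds for\\ Directed Multi-Failure Replacement Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$f$-fault replacement paths ($f$-FRP)} problem, up to $f$ edges of a graph may fail, and the $s$-$t$ distance is wanted under every such failure.
\HT{} recently solved it deterministically for directed real-weighted graphs, in $O(n^3)$ time for $f=2$, $O(n^3\log n)$ time for $f=3$, and $O(n^f)$ time for $f\ge4$.
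Their bounds also cover the single-source problem with $f-1$ failures and the all-pairs problem with $f-2$ failures.

We give a shorter, self-contained proof of all these bounds.
We keep their algorithmic ideas, but replace their exact description of the intermediate graphs by a weaker invariant that two local operations preserve.
One short exchange argument then does the work of their four structural lemmas.
\end{abstract}

\section{Introduction}

A shortest path stops being useful when one of its edges breaks.
The \emph{replacement paths} problem prepares for this by computing the best alternative to each edge in advance.
Vassilevska Williams, Woldeghebriel, and Xu~\cite{VWX22} studied the version in which several edges break together.

\begin{center}
\fbox{\parbox{0.94\linewidth}{
\textbf{$f$-Fault Replacement Paths ($f$-FRP)}

\textbf{Input:} A weighted graph $G$ on $n$ vertices, a source $s$, and a target $t$.

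\textbf{Output:} The values $\dist_{G\setminus F}(s,t)$, where $F$ ranges over all sets of at most $f$ edges.
}}
\end{center}

Many of these values coincide, so the output is given in a standard form of size $O(n^f)$, which we recall in Section~\ref{sec:prelim}.
The \emph{single-source} variant ($f$-FSSRP) asks for this output for one source and every target.
The \emph{all-pairs} variant ($f$-FAPRP) asks for it for every source and every target.

For directed graphs, $2$-FRP was solved in $\tilde O(n^3)$ time in~\cite{VWX22}, which gives $\tilde O(n^{f+1})$ for larger $f$.
The oracle of Bernstein and Karger~\cite{BK09} gives $\tilde O(n^3)$ for $1$-FAPRP.
For undirected graphs, Chi, Duan, Wang, and Xie~\cite{CDWX25} obtained $\tilde O(n^3)$ for $3$-FRP and $2$-FSSRP.
\HT~\cite{HT26} then matched the output size in directed graphs, up to a logarithm for $f=3$ and up to a constant for $f\ge4$.
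To our knowledge, theirs is the only earlier proof of these bounds.

\subsection{Our Results}

We give a simpler proof of the following two statements, which together contain Theorems~1--3 and Corollary~4 of~\cite{HT26}.

\begin{theorem}[\HT]\label{thm:main}
Fix $f\ge2$.
On directed graphs with real weights and no negative cycle, each of $f$-FRP, $(f-1)$-FSSRP, and $(f-2)$-FAPRP has a deterministic algorithm with running time $O(T_f(n))$, where
\[
T_2(n)=n^3,\qquad T_3(n)=n^3\log n,\qquad T_f(n)=n^f\quad(f\ge4).
\]
\end{theorem}

\begin{corollary}\label{cor:uniform}
For $f\ge4$, the constant in $O(n^f)$ can be chosen independently of $f$.
\end{corollary}

As in~\cite{HT26}, a replacement path can also be reported in time proportional to its number of vertices.

\paragraph{What is simpler.}
Both proofs compress $G$ onto a set $X$ that contains the tails of the failed edges, and shrink $X$ one vertex at a time.
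The proof in~\cite{HT26} specifies exactly what the compressed graph is.
For each edge $e$ with tail in $X$ and each $y\in X$, it defines the least weight of a path that starts with $e$ and next meets $X$ at $y$, and it proves a recurrence for these weights.
It builds an auxiliary graph with a vertex for each such $e$ and proves that this graph preserves distances.
It truncates the graph to the $f+1$ best entries per pair and proves preservation again.
Its longest argument then shows that the new truncated lists can be recovered exactly from the old ones, although some intermediate entries have the wrong weight.

We need none of these four steps (Table~\ref{tab:compare}).
Our compressed graph is \emph{any} small multigraph of walks of $G$ that has the right distances under failures.
Since its arcs are actual walks, its distances can never be too small, and an arc that is heavier than necessary does no harm.
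It only remains to check that a deleted arc always has a substitute.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & In \cite{HT26} & Here\\
\midrule
Defining the compressed graph & Definitions 5, 6, 9 & Definition~\ref{def:kernel}\\
Preserving distances and removing a vertex & Lemmas 7, 8, 10, 12 & Lemma~\ref{lem:remove}\\
Recursive halving & Lemma 13 & Lemma~\ref{lem:build} (same idea)\\
\bottomrule
\end{tabular}
\caption{The parts of the two proofs.}\label{tab:compare}
\end{table}

\paragraph{Origin of the ideas.}
Our contribution is the correctness argument; the algorithm is in essence that of \HT.
We take from them the use of tails as terminals, the retention of $f+1$ alternatives with different first edges, the removal of vertices in the style of Floyd--Warshall~\cite{Flo62}, and the halving of $f$ vertex blocks.
The pruning step is the singleton case of Monien's representative families~\cite{Mon85}.
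Maintaining an arbitrary representative family, rather than a canonical one, is common in parameterized algorithms~\cite{FLPS16}.
A similar recursion on two blocks, with Schur complements, appears in spanning tree sampling~\cite{DKPRS17}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E,w)$ is a simple directed graph without negative cycles.
Adding or comparing two reals takes unit time.
Except in Corollary~\ref{cor:uniform}, $f\ge2$ is a constant, and isolated vertices are added to make $n=|V|$ a power of two.
A walk may repeat vertices and a path may not.
We write $\alpha\circ\beta$ for the walk $\alpha$ followed by the walk $\beta$, and $\tail(F)$ for the set of tails of the edges in $F$.
The distance to an unreachable vertex is $\infty$.

To dispose of cycles of weight zero, we replace each weight $w(e)$ by the pair $(w(e),1)$.
Pairs are added coordinatewise and compared lexicographically, so the original distances are the first coordinates of the new ones.
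Every cycle now has positive weight, and hence \emph{a walk of minimum weight between two vertices of a subgraph of $G$ is a path}.

The output for a pair $(s,t)$ and $k$ failures is the following \emph{failure tree}~\cite{VWX22}.
Each node is an edge set $F$, labeled with $\dist_{G\setminus F}(s,t)$, and the root is $\emptyset$.
If $|F|<k$ and the label is finite, then $F$ has a child $F\cup\{e\}$ for each edge $e$ of one shortest $s$-$t$ path in $G\setminus F$.
There are at most $n^i$ nodes at depth $i$.
To look up an arbitrary set $F^*$ of at most $k$ edges, descend from the root along edges of $F^*$ for as long as possible, ending at some $F\subseteq F^*$.
Then $F=F^*$, or the label of $F$ is $\infty$, or the path chosen at $F$ avoids $F^*$.
In each case the label of $F$ equals $\dist_{G\setminus F^*}(s,t)$.

\section{Our Proof}

A \emph{kernel} on $X\subseteq V$ is a multigraph with $O(|X|^2)$ arcs that can stand in for $G$ as long as all failed edges have their tails in $X$ (Section~\ref{sec:kernel}).
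One vertex can be removed from a kernel in quadratic time (Section~\ref{sec:remove}).
Divide and conquer then produces a kernel of constant size for every choice of $f$ vertices (Section~\ref{sec:build}), and each required distance is read from one of them (Section~\ref{sec:main}).

\subsection{Kernels}\label{sec:kernel}

An \emph{$X$-failure} is a set $F$ of at most $f$ edges with $\tail(F)\subseteq X$.
An \emph{$X$-graph} is a loopless directed multigraph $H$ on $X$ in which every arc from $x$ to $y$ is a walk of $G$ from $x$ to $y$ with no internal vertex in $X$.
The weight of an arc is the weight of that walk.
Let $H\setminus F$ consist of the arcs that use no edge of $F$.
Two facts hold for every $X$-graph $H$ and every $X$-failure $F$.
\begin{enumerate}[label=(\Alph*)]
\item We have $\dist_{H\setminus F}(x,y)\ge\dist_{G\setminus F}(x,y)$ for all $x,y\in X$, because a walk in $H\setminus F$ expands to a walk of the same weight in $G\setminus F$.
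\item An arc avoids $F$ if and only if its first edge is not in $F$, because its other edges have their tails outside $X$.
\end{enumerate}

\begin{definition}[Kernel]\label{def:kernel}
A kernel on $X$ is an $X$-graph $H$ with at most $f+1$ arcs from any vertex to any other, such that $\dist_{H\setminus F}(x,y)=\dist_{G\setminus F}(x,y)$ for all $x,y\in X$ and all $X$-failures $F$.
\end{definition}

In particular, $G$ is a kernel on $V$.
We store an arc as its weight, its first edge and, if it was formed as $\alpha\circ\beta$, pointers to $\alpha$ and $\beta$.
Thus a concatenation takes constant time, and an arc with $\ell$ edges can be written out in $O(\ell)$ time.

\subsection{Removing a Vertex}\label{sec:remove}

Algorithm~\ref{alg:remove} works on a copy of its input and has two steps.

\begin{algorithm}[h]
\caption{$\textsc{Remove}(H,z)$}\label{alg:remove}
\textbf{Bypass.} For every arc $\alpha$ from $x$ to $z$ and every arc $\beta$ from $z$ to $y\ne x$, add the arc $\alpha\circ\beta$. Then delete $z$ and its incident arcs\;
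\textbf{Prune.} For every pair $(x,y)$, scan the arcs from $x$ to $y$ from lightest to heaviest. Keep an arc if fewer than $f+1$ of them have been kept so far and none of those has the same first edge. Otherwise delete it\;
\end{algorithm}

\begin{lemma}\label{lem:remove}
If $H$ is a kernel on $X$ and $z\in X$, then $\textsc{Remove}(H,z)$ produces a kernel on $Y=X\setminus\{z\}$ in $O(|X|^2)$ time.
\end{lemma}

\begin{proof}
Bypassing yields a $Y$-graph with $O(1)$ arcs per ordered pair, which gives the time bound, and pruning leaves at most $f+1$ per pair.
Let $F$ be a $Y$-failure.
It is also an $X$-failure, so $H\setminus F$ has the correct distances.
By~(A), it suffices to show that neither step increases the distance between two vertices of $Y$ along arcs that avoid $F$.

\emph{Bypass.}
If a path in $H\setminus F$ between two vertices of $Y$ visits $z$, it enters by an arc $\alpha$ and leaves by an arc $\beta$.
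The new arc $\alpha\circ\beta$ avoids $F$ and replaces these two at the same weight.

\emph{Prune.}
Let $\gamma$ be a deleted arc that avoids $F$.
When $\gamma$ was scanned, either one arc kept for its pair had the same first edge as $\gamma$, or $f+1$ arcs with distinct first edges had been kept for its pair.
Since $|F|\le f$, in both cases one of these arcs has its first edge outside $F$.
That arc avoids $F$ by~(B), applied to $Y$, and it is no heavier than $\gamma$, so it replaces $\gamma$.
\end{proof}

\subsection{Constructing All Small Kernels}\label{sec:build}

Fix a set $R$ of at most two vertices, which will never be removed.
Algorithm~\ref{alg:build} takes $f$ vertex sets of equal size, which may overlap, and a kernel $H$ that contains them and $R$.

\begin{algorithm}[h]
\caption{$\textsc{Build}(H;B_1,\dots,B_f)$}\label{alg:build}
\lForEach{vertex $z$ of $H$ outside $R\cup B_1\cup\dots\cup B_f$}{$H\gets\textsc{Remove}(H,z)$}
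\eIf{each $B_i$ is a singleton $\{u_i\}$}{
  $K[u_1,\dots,u_f]\gets H$\;
}{
  split each $B_i$ into equal halves $B_i^0$ and $B_i^1$\;
  \lForEach{$b\in\{0,1\}^f$}{$\textsc{Build}(H;B_1^{b_1},\dots,B_f^{b_f})$}
}
\end{algorithm}

\begin{lemma}\label{lem:build}
In $O(T_f(n))$ time, $\textsc{Build}(G;V,\dots,V)$ stores a kernel $K[u_1,\dots,u_f]$ on $R\cup\{u_1,\dots,u_f\}$ for every $(u_1,\dots,u_f)\in V^f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:remove} and induction on the depth, after its first line every call holds a kernel on $R\cup B_1\cup\dots\cup B_f$.
The tuple $(u_1,\dots,u_f)$ is reached by always choosing the half of $B_i$ that contains $u_i$.

A call whose sets have size $m$ receives a kernel with at most $2fm+2$ vertices.
It therefore makes $O(m)$ removals, each in $O(m^2)$ time.
Its total time satisfies $C(1)=O(1)$ and
\[
C(m)\le 2^f\,C(m/2)+O(m^3).
\]
Hence $C(n)$ is $O(n^3)$, $O(n^3\log n)$, or $O(n^f)$ according as $f=2$, $f=3$, or $f\ge4$.
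\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be $\{s,t\}$, $\{s\}$, or $\emptyset$ for FRP, FSSRP, or FAPRP, and let $k$ be the corresponding number of failures, $f$, $f-1$, or $f-2$.
Compute the table $K$ of Lemma~\ref{lem:build}.

Consider a pair $(s,t)$ required by the problem and a set $F$ of at most $k$ edges.
In all three cases, at most $f$ vertices of $\{s,t\}\cup\tail(F)$ lie outside $R$.
Pad them arbitrarily to an $f$-tuple, and let $H$ be its entry in $K$.
This kernel has constant size and contains $s$, $t$, and $\tail(F)$.
In constant time we form $H\setminus F$ using~(B) and find a shortest $s$-$t$ path in it, or find that there is none.
By Definition~\ref{def:kernel}, this gives $\dist_{G\setminus F}(s,t)$.
If the distance is finite, the arcs of the path expand to a minimum-weight $s$-$t$ walk in $G\setminus F$.
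That walk is a path, and we can write it out in time proportional to its number of vertices, which is at most $n$.

We now grow the failure tree of $(s,t)$ from its root.
This costs $O(1)$ for the label of each node, and $O(n)$ for the path at each node of depth less than $k$, so $O(n^k)$ in all.
There are $n^{f-k}$ required pairs.
The total time is $O(T_f(n)+n^f)=O(T_f(n))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
We use the standard reductions~\cite{VWX22,HT26} to the case $f=4$.
For $f$-FRP, grow the failure tree to depth $f-4$ with the Bellman--Ford algorithm, and at each node $F$ of that depth attach the $4$-FRP tree of $G\setminus F$.
This handles at most $2n^{f-4}$ nodes, each in $O(n^4)$ time with an absolute constant.
For $f\ge5$, the problem $(f-1)$-FSSRP consists of $n$ instances of $(f-1)$-FRP, and $(f-2)$-FAPRP consists of $n$ instances of $(f-2)$-FSSRP.
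Each of these instances takes $O(n^{f-1})$ time, by the bounds just obtained or by Theorem~\ref{thm:main} with four in place of $f$.
\end{proof}

\end{document}
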